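\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmA}{Theorem~\ref{thm:one}}
\newtheorem*{thmB}{Theorem~\ref{thm:disk}}
\newtheorem*{thmC}{Theorem~\ref{thm:tri}}
\newtheorem*{thmD}{Theorem~\ref{thm:top}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title{The growth of the Weinstein $\mathcal{L}$-invariant}
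\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro, Islambouli, Min, Sakall{\i}, Starkston and Wu used paths in the contact cut graph to define the Weinstein $\cL$-invariant, and conjectured that it is unbounded on two families of Weinstein domains. We decide the conjecture for both families. It is false for the first: a boundary sum of any number of disk bundles over $S^2$ with Euler number $-3$ has $\cL=1$. It is true for the second: the invariant of the disk bundle with Euler number $-p$ lies between constant multiples of $p/\log p$ and $p\log\log p/\log p$. We also give topological constraints on Weinstein domains for every value of $\cL$.
\end{abstract}

\maketitle

\section{Introduction}

Paths in the cut graph of Hatcher and Thurston~\cite{HT} describe smooth $4$-manifolds, and Kirby and Thompson~\cite{KT} turned the lengths of such paths into an invariant. Lower bounds for invariants of this kind are difficult, since one must control surfaces of every genus at once. Asano, Naoe and Ogawa~\cite{ANO} proved that the Kirby--Thompson invariant is unbounded. Building on the multisections with divides of Islambouli and Starkston~\cite{IS}, Castro, Islambouli, Min, Sakall{\i}, Starkston and Wu~\cite{CC} introduced a contact version of the cut graph. They proved that it is connected and that every $4$-dimensional Weinstein domain $W$ is described by an oriented path in such a graph. The \emph{Weinstein $\cL$-invariant} $\cL(W)$ is the least number of type $0$ edges in a path describing $W$.

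Our goal is to estimate how many type $0$ edges are needed. It is shown in~\cite{CC} that if $\cL(W)=0$, then $\pi_1(W)$ is free, $c_1$ vanishes and the intersection form is even. As far as we know, no domain had been shown to have $\cL\geq 2$. Two families of candidates appear in \cite[Section 8]{CC}. The domain $W_n$ is obtained by attaching handles to $B^4$ along $n$ split, once stabilized Legendrian unknots, so it is a boundary sum of $n$ disk bundles over $S^2$ with Euler number $-3$. The domain $W_n'$ is a disk bundle over $S^2$ with Euler number $-(n+1)$. Those authors gave paths with $n$ and $n-1$ type $0$ edges respectively, suspected that these are minimal, and conjectured that $\cL$ is unbounded on both families \cite[Conjecture 8.7]{CC}.

The conjecture fails for the first family.

\begin{thmA}
$\cL(W_n)=1$ for every $n\geq 1$.
\end{thmA}

It holds for the second family, although the growth is slower than linear. Write $W(K)$ for the result of attaching a Weinstein handle to $B^4$ along a Legendrian knot $K$. The domain $W'_{p-1}$ is one of the domains in the next theorem.

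\begin{thmB}
There are constants $c,C>0$ such that, for all sufficiently large $p$ and every Legendrian unknot $K$ with $\tb(K)=1-p$,
\[
c\,\frac{p}{\log p}\;\leq\;\cL(W(K))\;\leq\; C\,\frac{p\log\log p}{\log p}.
\]
\end{thmB}

We have not been able to remove the factor $\log\log p$ between the two bounds. The upper bound comes from a construction in which many strands of the unknot share their stabilizations. The lower bound combines a theorem of Cha~\cite{Cha} on lens spaces with the following general estimate.

\begin{thmC}
Let $W$ be a Weinstein domain and put $\kappa=\cL(W)+b_1(W)+b_2(W)+2$. Then $\partial W$ has a triangulation with $O(\kappa\log\kappa)$ tetrahedra.
\end{thmC}

We also obtain constraints which do not involve the Betti numbers.

\begin{thmD}
Let $W$ be a Weinstein domain with $\cL(W)=N$.
\begin{enumerate}
\item $\pi_1(W)$ is the free product of a free group and a group generated by at most $N$ elements.
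\item $|\Tor H_1(W)|\leq N^{N/2}$.
\item If $c_1$ is nonzero on $H_2(W)$, then it takes a nonzero value of absolute value at most $(N+1)^{N+1}$.
\end{enumerate}
\end{thmD}

These results answer Questions 8.8--8.10 of~\cite{CC}, which ask for lower bounds on $\cL$ in terms of the Chern class, the intersection form, and the torsion of $H_1$. The torsion and the divisibility of $c_1$ both give lower bounds. No lower bound tends to infinity with $|c_1^2|$, since $c_1^2(W_n)=-n/3$. The intersection form is treated in Corollary~\ref{cor:det}.

\subsection{Outline}
Section~\ref{s:back} collects background, and Section~\ref{s:normal} puts paths into a normal form. In Section~\ref{s:one} we compute $\cL(W_n)$. Section~\ref{s:lower} contains the lower bounds. In Section~\ref{s:upper} we prove the upper bound for disk bundles and state a conjecture on the exact order of growth.

\section{Background}\label{s:back}

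Weinstein domains are $4$-dimensional and are considered up to diffeomorphism and Weinstein homotopy. All constants implied by $O(\cdot)$ are absolute. Statement numbers in~\cite{CC} refer to the arXiv version.

\subsection{Lefschetz fibrations and the contact cut graph}
Let $F$ be a compact connected oriented surface with boundary, and let $m=b_1(F)$. An \emph{arc system} is a set of $m$ disjoint properly embedded arcs cutting $F$ into a disk. Each of its arcs has a \emph{dual curve}, unique up to isotopy, which crosses that arc once and misses the others. An \emph{exchange} replaces one arc by an arc disjoint from the whole system, in such a way that the result is again an arc system.

A list $(V_1,\dots,V_\nu)$ of homologically essential simple closed curves in $F$ determines a Lefschetz fibration over $D^2$ and hence a Weinstein domain. The boundary is the open book with monodromy $\tau_{V_\nu}\circ\dots\circ\tau_{V_1}$. The domain is unchanged by Hurwitz moves $(V,V')\mapsto(V',\tau_{V'}V)$, by applying a diffeomorphism to the whole list, and by positive stabilization with the new curve placed at either end of the list.

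A vertex of the contact cut graph $CC(\Sigma,d)$ is a cut system meeting each half of $\Sigma=\Sigma^+\cup_d\Sigma^-$ in an arc system. This graph is a subgraph of the cut graph. A type $0$ edge therefore replaces one curve by a disjoint curve, obtained by sliding it along $d$ over a sequence of other curves \cite[Definitions 3.2 and 3.4]{CC}. An oriented type $1$ edge is a right-handed Dehn twist about a dual curve in one of the halves.

Put $F=\Sigma^+$, and let $\cA$ be the arc system on $F$ of the current vertex. By \cite[Lemma 5.6 and Theorem 5.9]{CC}, an oriented path is a sequence of the following moves, and its Weinstein domain is given by the list of recorded curves.
\begin{itemize}
\item[$(0)$] Perform an exchange on $\cA$.
\item[$(1^+)$] Record a dual curve $V$ of $\cA$, and replace $\cA$ by $\tau_V(\cA)$.
\item[$(1^-)$] Record a dual curve $V$ of $\cA$, and leave $\cA$ unchanged.
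\end{itemize}
In move $(1^-)$ the twist takes place in $\Sigma^-$. The curve $V$ is the image of the twisting curve under the diffeomorphism $\Sigma^-\to\Sigma^+$ matching the two arc systems of the current vertex.

Every sequence of these moves comes from a path. In particular every exchange is a type $0$ edge: the other $m-1$ arcs cut $F$ into an annulus, in which the old and new arcs are disjoint spanning arcs, so one is carried to the other by sliding its endpoints.

\subsection{Unknots and lens spaces}
We use two further results. In a triangulation we allow any affine pairing of the faces of the tetrahedra.

\begin{theorem}[\cite{EF}]\label{thm:EF}
Legendrian unknots in the standard contact $S^3$ are determined by $\tb$ and the rotation number. Each is a stabilization of the unknot with $\tb=-1$.
\end{theorem}

\begin{theorem}[\cite{Cha}]\label{thm:Cha}
For $p>3$, every triangulation of $L(p,1)$ has at least $(p-3)/627419520$ tetrahedra.
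\end{theorem}

\section{A normal form for paths}\label{s:normal}

We first remove the effect of the twists on the arc system. For paths without type $0$ edges, this is done by similar Hurwitz moves in the proof of \cite[Theorem 7.4]{CC}.

\begin{definition}
A \emph{schedule} on $F$ starts with an arc system and the empty list. At each step it either performs an exchange, or adds a dual curve of the current arc system to one of the two ends of the list. The \emph{domain} of the schedule is the Weinstein domain given by the final list.
\end{definition}

\begin{proposition}\label{prop:normal}
$\cL(W)$ is the least number of exchanges in a schedule with domain $W$.
\end{proposition}

\begin{proof}
Follow a path, with current arc system $\cA$ and current list $\Lambda$. We maintain a schedule, with arc system $\cA^\circ$ and list $\Lambda^\circ$, and a diffeomorphism $G$ of $F$, such that $\cA=G(\cA^\circ)$ and $\Lambda$ is Hurwitz equivalent to $G(\Lambda^\circ)$. Initially $G$ is the identity.

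A move $(0)$ corresponds under $G$ to an exchange. The dual curves of $\cA$ are the curves $G(B)$ with $B$ dual to $\cA^\circ$. For a move $(1^-)$ along $G(B)$, add $B$ to the right end of $\Lambda^\circ$. After a move $(1^+)$ along $G(B)$, the arc system is $\tau_{G(B)}G(\cA^\circ)=G\tau_B(\cA^\circ)$. Hurwitz moves carry $(\Lambda^\circ,B)$ to $(B,\tau_B\Lambda^\circ)=\tau_B(B,\Lambda^\circ)$. So we add $B$ to the left end and replace $G$ by $G\tau_B$.

The same rules turn any schedule into a path with one type $0$ edge for each exchange.
\end{proof}

Call an arc of the initial system \emph{permanent} if it is never exchanged. A schedule with $N$ exchanges has at least $m-N$ permanent arcs, and every curve in its list meets their union at most once.

\section{Weinstein domains with Weinstein $\cL$-invariant equal to one}\label{s:one}

A single exchange can change many dual curves. We use this to stabilize $n$ unknots at once.

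\begin{theorem}\label{thm:one}
$\cL(W_n)=1$ for every $n\geq 1$.
\end{theorem}

\begin{proof}
The intersection form is odd, so $\cL(W_n)\geq 1$ by \cite[Corollary 7.7]{CC}.

Let $S$ be an annulus with core $B$, and let $\beta$ be one of its boundary components. Mark points $s_1,\dots,s_n,t_1,\dots,t_n$ on $\beta$ in this cyclic order. Form an oriented surface $F$ by attaching bands $h_1,\dots,h_n$ to $S$, where $h_j$ has feet at $s_j$ and $t_j$. Let $X_j$ be the union of the core of $h_j$ with an arc in a collar of $\beta$ running forward from $s_j$ to $t_j$. Define $Y_j$ in the same way, with an arc running forward from $t_j$ to $s_j$.

Choose disjoint spanning arcs $a,a'$ of $S$, with $a$ ending between $t_n$ and $s_1$, and $a'$ ending between $s_n$ and $t_1$. The co-cores of the bands together with $a$ form an arc system with dual curves $B,X_1,\dots,X_n$. After exchanging $a$ for $a'$, the dual curves are $B,Y_1,\dots,Y_n$. Thus each of the lists
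\[
(B,X_1,\dots,X_n,Y_1,\dots,Y_n),\qquad (B,X_n,\dots,X_1,Y_n,\dots,Y_1)
\]
comes from a schedule with one exchange. We show that one of them gives $W_n$.

The curves $B$ and $X_j$ give an iterated stabilization of the trivial fibration on $B^4$. The curves $Y_j$ are then the components $K_j$ of a Legendrian attaching link in $S^3$. If we discard all $Y_i$ with $i\neq j$ and destabilize, we are left with a pair of pants and its three boundary curves. This is a disk bundle with Euler number $-3$, so $\tb(K_j)=-2$.

To find the smooth link type, cancel the $1$-handle corresponding to $h_j$ against the $2$-handle of $X_j$, for every $j$. This identifies $S^3$ with the open book $(S,\tau_B)$. The knot $K_j$ becomes the union of the collar arcs of $X_j$ and $Y_j$, each in its own page, joined at the points $s_j,t_j$ of the binding. The binding component $\beta$ is an unknot with page framing $-1$. It has a neighborhood $\beta\times D^2$ in which the pages are products of $\beta$ with rays. After reparametrizing the circle of pages, $X_j$ lies at angle $\theta_j=\pm j/n$ and $Y_j$ lies at angle $\theta_j+\pi$. The sign depends on which list we use.

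So $K_1\cup\dots\cup K_n$ is a closed pure braid in $\beta\times D^2$. As we pass $s_1,\dots,s_n$, the $n$ points move one at a time along diameters of $D^2$ to their antipodes. As we pass $t_1,\dots,t_n$, they return in the same order. Project $D^2$ to the imaginary axis. In the first round, the $j$th point crosses exactly the $j-1$ points which have already moved, and all crossings are on the same side. This round is therefore a half twist. The second round is the first rotated by $\pi$, so it is a half twist of the same sign. Changing the sign of the $\theta_j$ mirrors the braid. Hence for one of the two lists the braid is the full twist which cancels the framing of $\beta$, and the link is an unlink.

A splitting sphere can be made convex, and the tight balls it bounds are standard~\cite{Eli}, so the link is split as a Legendrian link. By Theorem~\ref{thm:EF}, each component is the once stabilized unknot, which is unique up to orientation. The domain is $W_n$.
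\end{proof}

\begin{remark}
One could instead charge for each individual arc slide. This gives a variant $\cL^*\geq\cL$, to which all of our lower bounds apply. For this variant $\cL^*(W_n)=n$. The path in \cite[Proposition 8.2]{CC} gives $\cL^*(W_n)\leq n$. Conversely, a single slide changes only one dual curve, so a schedule with $N$ single slides has at most $m+N$ distinct dual curves. A repeated vanishing cycle gives a sphere of square $-2$, and $H_2(W_n)$ has no class of that square. Since $\chi(W_n)=n+1$, the list has $m+n$ entries, and so $n\leq N$.
\end{remark}

\section{Weinstein domains with arbitrarily large Weinstein $\cL$-invariant}\label{s:lower}

\subsection{Topological constraints}

\begin{theorem}\label{thm:top}
Let $W$ be a Weinstein domain with $\cL(W)=N$.
\begin{enumerate}
\item $\pi_1(W)$ is the free product of a free group and a group generated by at most $N$ elements.
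\item $|\Tor H_1(W)|\leq N^{N/2}$.
\item If $c_1$ is nonzero on $H_2(W)$, then it takes a nonzero value of absolute value at most $(N+1)^{N+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a schedule for $W$ with $N$ exchanges and list $(V_1,\dots,V_\nu)$. Cutting $F$ along the permanent arcs leaves a connected surface $S$ with $b_1(S)\leq N$. The group $\pi_1(F)$ is the free product of $\pi_1(S)$ with one new generator for each permanent arc. Each relator $V_i$ contains at most one new letter. Eliminating the new generators that occur leaves only relators in $\pi_1(S)$, which proves (1).

Label the arcs $1,\dots,m$, and let a new arc inherit the label of the arc it replaces. Let $B_j^k$ be the dual curve with label $j$ after $k$ exchanges. Suppose the $k$th exchange involves the label $j(k)$. The other arcs cut $F$ into an annulus whose core is $g_k:=B^{k-1}_{j(k)}=B^k_{j(k)}$. For $j\neq j(k)$, regluing the $j$th arc turns this annulus into a pair of pants or a one-holed torus. There are three possibilities: $B_j^k=B_j^{k-1}$; or $B_j^{k-1},B_j^k,g_k$ are the three boundary curves of the pair of pants; or $B_j^k=\tau_{g_k}^{\pm1}B_j^{k-1}$ in the torus.

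Fix a trivialization of $TF$, with winding number $w$. For an oriented curve $V$, let $[V]\in H_1(F)\oplus\Z z$ be its homology class plus $w(V)z$. With suitable orientations, in all three cases
\[
[B_j^k]=[B_j^{k-1}]+\varepsilon_{jk}[g_k]+\eta_{jk}z,\qquad \varepsilon_{jk},\eta_{jk}\in\{0,\pm1\},
\]
and both coefficients vanish when $j=j(k)$. Let $H$ be the quotient of $H_1(F)\oplus\Z z$ by the classes $[V_i]$, so that $H/\langle z\rangle=H_1(W)$. The group $H_2(W)$ consists of the relations $\sum x_iV_i=0$ in $H_1(F)$, and $c_1$ evaluates on such a relation as $\sum x_iw(V_i)$; see~\cite{Gom,EtF}. Hence, if $c_1$ is nonzero on $H_2(W)$, its least positive value is the order of $z$ in $H$.

Present $H$ with generators $[B_j^0]$, $z$ and $\gamma_1,\dots,\gamma_N$. Each relation comes from an equation $[V_i]=0$ or $[g_l]=\gamma_l$, and has one of the forms
\[
[B_j^0]+\sum_{k\leq l}(\varepsilon_{jk}\gamma_k+\eta_{jk}z)=0,\qquad
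[B_j^0]+\sum_{k\leq l}(\varepsilon_{jk}\gamma_k+\eta_{jk}z)-\gamma_l=0,
\]
where $j=j(l)$ in the second form. Eliminate each $[B_j^0]$ that occurs. The remaining relations are differences of two relations with the same $j$. In such a difference each $\gamma_k$ has coefficient $0$ or $\pm1$, and the coefficient of $z$ has absolute value at most $N$.

Up to free summands, $H_1(W)$ thus has $N$ generators and relations of Euclidean norm at most $\sqrt N$. Likewise $H$ has $N+1$ generators and relations of norm at most $N+1$. The order of the torsion subgroup divides any nonzero minor of maximal size, so Hadamard's inequality gives (2) and (3).
\end{proof}

\subsection{Triangulating the boundary}
Homology alone does not give the growth rate of Theorem~\ref{thm:disk}, so we turn to triangulations. We will change one arc at a time using only logarithmically many flips on average. The idea comes from the correspondence between flips and rotations of binary trees~\cite{STT}, and the random choice below is that of the search trees of Seidel and Aragon~\cite{SA}.

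\begin{lemma}\label{lem:flips}
Let $X\subset\partial F$ be a set of $q\geq2$ points. Let $\cA_0,\dots,\cA_\ell$ be arc systems with endpoints in $X$, up to isotopy rel boundary. Suppose that each $\cA_i$ is obtained from $\cA_{i-1}$ by replacing one arc with an arc whose interior is disjoint from $\cA_{i-1}$. Suppose also that $\cA_\ell=\varphi(\cA_0)$, where $\varphi$ fixes $\partial F$. Then the open book $(F,\varphi)$ has a triangulation with $O(q+\ell\log q)$ tetrahedra.
\end{lemma}

\begin{proof}
Cutting $F$ along an arc system $\cA$ gives a polygon $\Pi(\cA)$ with at most $2q$ corners, all at points of $X$. Give each of the $2q$ ends of the intervals of $\partial F\setminus X$ an independent weight, uniform in $[0,1]$. Each corner touches one or two of these ends, and takes the weight of the first in the boundary orientation. The corners of $\Pi(\cA)$ then have independent weights.

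Call an interval of at least three consecutive corners a \emph{valley} if its two ends are its heaviest corners. The diagonals joining the ends of valleys triangulate $\Pi(\cA)$; this is the triangulation obtained by repeatedly cutting off the lightest corner. Let $T(\cA)$ be the resulting triangulation of $F$. The weights depend only on the boundary, so $T(\cA_\ell)=\varphi(T(\cA_0))$.

Suppose $\cA'$ is obtained from $\cA$ by replacing $a$ with $a'$. Call a corner \emph{special} if it lies at an endpoint of $a$ or $a'$. Each polygon has at most eight special corners. Call a diagonal \emph{good} if it comes from a valley with no special corner, and \emph{bad} otherwise. A given corner lies in $h$ intervals of $h$ corners, and each is a valley with probability $2/(h(h-1))$. So the expected number of bad diagonals in each polygon is at most
\[
8\sum_{h=3}^{2q}\frac{2}{h-1}=O(\log q).
\]

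The intervals of non-special corners, with their weights, are the same in $\Pi(\cA)$ and $\Pi(\cA')$. Hence the good diagonals are the same in both, and they cut off the same triangulated pieces. What remains of $\Pi(\cA)$ is a polygon containing $a'$ and triangulated by bad diagonals. Any two triangulations of a polygon with $D$ diagonals are related by at most $2D$ flips, through a fan. So we may flip this polygon to a triangulation containing $a'$. The result is also a triangulation of what remains of $\Pi(\cA')$, and we flip there to reach $T(\cA')$. The expected number of flips is $O(\log q)$. For some choice of weights, therefore, $O(\ell\log q)$ flips lead from $T(\cA_0)$ to $\varphi(T(\cA_0))$.

Take $F\times[0,1]$ and collapse each vertical segment over $\partial F$ to a point. This space has one $3$-cell for each triangle of $T(\cA_0)$. It thus has a triangulation with $O(q)$ tetrahedra restricting to $T(\cA_0)$ on the top and bottom. Layer one tetrahedron on the top for each flip, as in~\cite{JR}, and glue the top to the bottom using $\varphi$. The result is a triangulation of the open book.
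\end{proof}

\begin{theorem}\label{thm:tri}
Let $W$ be a Weinstein domain and put $\kappa=\cL(W)+b_1(W)+b_2(W)+2$. Then $\partial W$ has a triangulation with $O(\kappa\log\kappa)$ tetrahedra.
\end{theorem}

\begin{proof}
Take a schedule with $N=\cL(W)$ exchanges and list $(V_1,\dots,V_\nu)$. We first bound the size of the fiber. If a permanent arc meets exactly one $V_i$, cut $F$ along the arc and delete $V_i$. This cancels a pair of handles and leaves a schedule with $N$ exchanges, so we may assume that there is no such arc.

Write $b_i=b_i(W)$. At most $b_1$ permanent arcs miss all the $V_i$, since such arcs give independent classes in $H^1(W)$. Every other permanent arc meets at least two of the $V_i$, and each $V_i$ meets at most one permanent arc. Hence $\nu\geq2(m-N-b_1)$. The Euler characteristic gives $\nu=m+b_2-b_1$. Therefore
\[
m\leq 2N+b_1+b_2,\qquad \nu\leq 2N+2b_2 .
\]
If $m=0$ then $W=B^4$, so assume $m\geq1$.

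Let $\cA^0,\dots,\cA^N$ be the arc systems of the schedule. Choose their $m+N$ arcs to have distinct endpoints, and let $X$ be the set of these endpoints. Curves are added only at the ends of the list. So as we read the list from $V_\nu$ to $V_1$, the arc system to which the curves are dual moves from $\cA^N$ back to $\cA^0$ and then forward to $\cA^N$.

Follow this walk, keeping track of the current system $\cA$ and a diffeomorphism $G$, initially the identity. On reading a curve $V$, replace $G$ by $G\tau_V$. If $V$ is dual to $a\in\cA$, then $\tau_V$ fixes the other arcs, and the interior of $\tau_V(a)$ can be made disjoint from $\cA$. Thus the systems $G(\cA)$ form a sequence as in Lemma~\ref{lem:flips}, with $q=2(m+N)$ and $\ell=2N+\nu$. It runs from $\cA^N$ to $\varphi(\cA^N)$, where $\varphi=\tau_{V_\nu}\circ\dots\circ\tau_{V_1}$. Both $q$ and $\ell$ are $O(\kappa)$.
\end{proof}

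\begin{corollary}\label{cor:lower}
There is $c>0$ such that, for large $p$, every Weinstein structure on the disk bundle over $S^2$ with Euler number $-p$ has $\cL\geq cp/\log p$.
\end{corollary}

\begin{proof}
The boundary is $L(p,1)$ and $\kappa=\cL+3$. Theorems~\ref{thm:Cha} and~\ref{thm:tri} give $p-3=O(\kappa\log\kappa)$.
\end{proof}

\begin{corollary}\label{cor:det}
If the intersection form $Q$ of $W$ is nondegenerate, then $\log|\det Q|=O(\kappa\log\kappa)$.
\end{corollary}

\begin{proof}
By the exact sequence of $(W,\partial W)$, $\det Q$ divides $|\Tor H_1(\partial W)|$. A triangulation with $t$ tetrahedra has $2t$ triangles, whose boundaries have norm at most $3$. Hadamard's inequality bounds the torsion by $3^{2t}$.
\end{proof}

The term $b_2$ cannot be dropped from $\kappa$ here, because $W_n$ has $|\det Q|=3^n$ and $\cL=1$.

\section{Disk bundles with sublinear Weinstein $\cL$-invariant}\label{s:upper}

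We will draw a highly stabilized unknot inside a small Legendrian graph. It will run $n$ times around the standard unknot, and each of its strands will pass through $k$ zigzags. Each zigzag will be shared by many strands. A braid identity will show that the resulting twisting cancels.

\subsection{Legendrian graphs and schedules}
Let $U$ be the Legendrian unknot with $\tb=-1$. Identify a neighborhood of $U$ with $J^1(S^1)$, and draw fronts there with $U$ as a horizontal line.

Let $\gamma$ be an embedded path in a Legendrian graph. An \emph{upward push-off} of $\gamma$ is a new Legendrian edge with the same endpoints, whose front runs immediately above that of $\gamma$, closer than any edge already present. Its endpoints become vertices. Downward push-offs are defined similarly. Note that successive upward push-offs along a common edge are stacked from top to bottom in the order in which they are added.

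Let $\Gamma$ be obtained from $U$ by adding push-offs $e_1,\dots,e_r$ of paths $\gamma_1,\dots,\gamma_r$ in turn. Put $V_0=U$ and $V_i=\gamma_i\cup e_i$. Edges are always counted in the final graph $\Gamma$.

\begin{lemma}\label{lem:graph}
Let $K=V_{r+1}$ be an embedded cycle in $\Gamma$ which is smoothly unknotted. For $0\leq i\leq r+1$, let $\Phi_i$ be a forest in $\Gamma$ containing all but one of the edges of $V_i$. Then
\[
\cL(W(K))\leq\sum_{i=1}^{r+1}|\Phi_i\setminus\Phi_{i-1}|,
\]
where $|\cdot|$ is the number of edges.
\end{lemma}

\begin{proof}
The ribbon of $U$ is a positive Hopf band. For $1\leq i\leq r$, the cycle $V_i$ is an unknot with $\tb=-1$. It bounds the thin strip between $\gamma_i$ and $e_i$, which lies to one side of the ribbon of the previous graph. So adding $e_i$ plumbs a positive Hopf band with core $V_i$ to the ribbon, which is a positive stabilization of the open book~\cite{Sta}. The ribbon $F$ of $\Gamma$ is therefore a page in the boundary of a Lefschetz fibration on $B^4$. Its list is formed by adding $V_0,\dots,V_r$ in turn, each at one end or the other according to the side of the plumbing.

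Adding $K$ to the list attaches a Weinstein handle along a Legendrian realization $K'$ of $K$ on this page. The knots $K$ and $K'$ are both unknots, and both contact framings are the surface framing of $F$. The rotation number of each is its winding number in a trivialization of $TF$. In both trivializations $V_0,\dots,V_r$ have winding number zero, being unknots with $\tb=-1$. These curves generate $H_1(F)$, so the trivializations are homotopic. By Theorem~\ref{thm:EF}, the list gives $W(K)$.

The co-cores of the edges outside a spanning tree of $\Gamma$ form an arc system of $F$. Its dual curves are the cycles with exactly one edge outside the tree, and swapping one edge of the tree is an exchange. Start with a spanning tree containing $\Phi_0$. Given a spanning tree containing $\Phi_{i-1}$, each missing edge of $\Phi_i$ can be swapped in for an edge outside $\Phi_i$, because $\Phi_i$ has no cycle. After these swaps $V_i$ is a dual curve. Now apply Proposition~\ref{prop:normal}.
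\end{proof}

Two push-offs suffice to make a zigzag. Take points $u_1,u_2,u_3,u_4$ from left to right on an edge. Push $[u_1,u_3]$ upward and $[u_2,u_4]$ downward. The route that follows the first new edge to $u_3$, goes back to $u_2$, and follows the second new edge to $u_4$ is a stabilization of the edge. Interchanging up and down gives the stabilization of the other sign. We call this \emph{inserting a zigzag}.

\subsection{A braid identity}
Order a set of labeled strands from top to bottom, and compose braids from left to right. For two orders $\alpha,\beta$, let $[\alpha,\beta]$ be the positive braid in which two strands cross once if $\alpha$ and $\beta$ order them differently, and do not cross otherwise. We use the standard rule
\begin{equation}\label{eq:rule}
[\alpha,\beta][\beta,\gamma]=[\alpha,\gamma]\quad\text{if no pair of strands crosses in both factors.}
\end{equation}
Write $\bar\alpha$ for the reverse of $\alpha$, and $\Delta=[\alpha,\bar\alpha]$ for the half twist. By~\eqref{eq:rule}, $[\alpha,\beta][\beta,\bar\alpha]=\Delta$ for every $\beta$, and hence $\Delta[\alpha,\beta]=[\bar\alpha,\bar\beta]\Delta$.

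Fix $k\geq1$ and $M\geq2$. Label $n=M^{2k}$ strands by the tuples $(a_1,b_1,\dots,a_k,b_k)$ with entries in $\{1,\dots,M\}$. A word in the coordinates denotes the lexicographic order in which the leftmost letter is most significant. A bar over a letter reverses that coordinate, and a bar over a word bars all its letters.

Consider an order $PSab$, where $P$ and $S$ are words and $a,b$ are letters, possibly barred. A \emph{block} is a set of $M^2$ strands with given values of $P$ and $S$. The \emph{turn} from $PSab$ is the braid
\begin{equation}\label{eq:turn}
[PSab,\;PS\bar ba]\;[PS\bar ba,\;Pb\bar aS].
\end{equation}
Put
\[
x_t=a_tb_t,\qquad y_t=b_t\bar a_t,\qquad P_t=y_1\cdots y_{t-1},\qquad S_t=x_k\cdots x_{t+1}.
\]
Let $T_t$ be the turn from $P_tS_tx_t$, which ends at $P_ty_tS_t$. Let $T_t'$ be the turn from $\bar S_tP_ty_t$, with $\bar S_t$ and $P_t$ in the roles of $P$ and $S$; it ends at $\bar S_t\bar x_tP_t$. Let $Z_t$ be the left-handed full twist on every block of $P_tS_tx_t$.

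\begin{lemma}\label{lem:braid}
$Z_1T_1\cdots Z_kT_k\,T_k'\cdots T_1'=\Delta$.
\end{lemma}

\begin{proof}
Let $\Theta_t=Z_tT_t\cdots Z_kT_kT'_k\cdots T'_t$, with $\Theta_{k+1}$ trivial. We prove by downward induction that $\Theta_t=[P_tS_tx_t,\bar S_t\bar x_tP_t]$. The case $t=1$ is the lemma. Fix $t$ and drop it from the notation, so that $\Theta_{t+1}=[PyS,\bar SPy]$.

Split the second factor of~\eqref{eq:turn} into crossings within blocks and crossings between blocks. Since $b\bar a$ is the reverse of $\bar ba$, rule~\eqref{eq:rule} gives
\[
T_t=u\,[PSy,PyS],\qquad T'_t=v\,[\bar SP\bar x,\bar S\bar xP],
\]
where $u=[ab,\bar ba]\Delta$ and $v=[b\bar a,ab]\Delta$ are performed on every block. On a single block,
\[
uv=[ab,\bar ba]\,[\bar ba,\bar a\bar b]\,\Delta^2=\Delta^3 .
\]

A pair which crosses in $[PSy,PyS]$ has different values of $S$ and is afterwards ordered according to $\bar S$. It therefore does not cross in $\Theta_{t+1}$, and the product of these two braids is $[PSy,\bar SPy]$. This braid moves each block as a cable, so $Z_tu$ can be slid through it. As $Z_tuv=\Delta$ on every block,
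\[
\Theta_t=[PSx,\bar SPx]\;[\bar SPx,\bar SP\bar x]\;[\bar SP\bar x,\bar S\bar xP].
\]
Pairs crossing in the first factor have different $S$. Pairs crossing in the second have the same $S$ and the same $P$. Pairs crossing in the third have the same $S$ and different $P$. Rule~\eqref{eq:rule} completes the induction.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:upper}
Let $k\geq1$, $M\geq2$ and $n=M^{2k}$. Let $K$ be obtained from $U$ by $s$ stabilizations of any signs, where $(k+1)n\leq s\leq(k+9)n$. Then $\cL(W(K))=O(n+kn/M)$.
\end{proposition}

\begin{proof}
We build a graph $\Gamma$ in three steps, identify a cycle in it with $K$, and then count exchanges.

\textbf{Step 1: four trees.} Place four rooted trees in succession around $U$. Each has $n$ leaves and is drawn from left to right without crossings. Join the leaves of each tree, without crossings, to a single vertex on their right, called its \emph{sink}. An edge of $U$ joins each sink to the next root.

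In the third and fourth trees, the root is joined directly to the leaves. The first and second trees have $k$ levels of \emph{nodes}. A node begins with a \emph{stem} of two edges. The stem splits into $M$ \emph{branches}, and each branch splits into $M$ \emph{twigs}. The twigs end at the nodes of the next level, or at the leaves.

The levels of the first tree will carry the turns $T_1,\dots,T_k$, and those of the second will carry $T'_k,\dots,T'_1$. Consider a level carrying the turn from $PSab$. Its nodes, from top to bottom, are indexed by $P$. In each node the branches are indexed by $b$, and the twigs of each branch by $\bar a$.

This graph is obtained from $U$ by push-offs. Work outward from each root. At every splitting point, create the additional outgoing paths one at a time, each as a push-off of the adjacent one, continued all the way to the sink.

\textbf{Step 2: routes for the blocks.} Consider the node with index $P$. Its blocks are indexed by $S$.

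In the first tree only, take the blocks in the order $S$. For each, add an upward push-off of the first edge of the stem and insert a zigzag into it. We call the resulting route the \emph{entrance} of the block. All zigzags of a given level are chosen with the same sign. In the second tree, the entrance of every block is the first edge of the stem itself.

In both trees, next take the pairs $(S,b)$ in the order $S\bar b$. For each, add an upward push-off of the path formed by the second edge of the stem and the branch $b$. We call it the \emph{tube} $(S,b)$.

\textbf{Step 3: the strands.} For each of the four trees, we add $n$ upward push-offs. They start at the leaves of the preceding tree, taken from top to bottom. Each follows a path through the preceding sink and the root to a leaf of the given tree, as follows.

In the first two trees, label the strands so that their order on arrival is $x_k\cdots x_1$ and $y_1\cdots y_k$ respectively. At each node a strand follows the entrance of its block, its tube $(S,b)$, and its twig. In the third tree, the $i$th strand from the top goes to the $i$th leaf from the bottom. In the fourth, the top strand goes to the bottom leaf and the others keep their order. Let $K_0$ be the union of these $4n$ new edges.

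\textbf{The knot type.} Strands following a common edge are stacked in the order in which they were added. They therefore do not cross at the sinks, and they arrive at a level of nodes in the order $PSab$. The entrances preserve this order. In the first tree, each block passes through $M^2$ parallel copies of a zigzag, which is smoothly a left-handed full twist.

On entering the tubes, the order changes to $PS\bar ba$. The tubes then cross one another, giving the order $PbSa$, and the twigs give the order $Pb\bar aS$. Of these last two changes, the first crosses only pairs with different $b$, and the second only pairs with the same $b$. Crossings between strands running from left to right in a front are positive. So the level realizes the turn~\eqref{eq:turn}.

By Lemma~\ref{lem:braid}, the first two trees together give $\Delta$. The third gives $\Delta$, and the fourth gives $\sigma_1\cdots\sigma_{n-1}$. The contact framing of $U$ is $-1$, which contributes $\Delta^{-2}$. Thus $K_0$ is the closure of $\sigma_1\cdots\sigma_{n-1}$, an unknot.

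The writhe of the front in $J^1(S^1)$ is the exponent sum $n(n-1)+(n-1)$ of the braid. Each of the $n$ strands passes through $k$ zigzags, so there are $2kn$ cusps. Passing from $J^1(S^1)$ to $S^3$ adds $n^2\tb(U)$ to $\tb$ and leaves the rotation number unchanged (see~\cite{EV}). Hence
\[
\tb(K_0)=n(n-1)+(n-1)-kn-n^2=-1-kn.
\]
If $k_+$ levels have positive zigzags and $k_-$ have negative ones, the rotation number is $(k_+-k_-)n$. By Theorem~\ref{thm:EF}, $K_0$ is $U$ with $k_+n$ positive and $k_-n$ negative stabilizations.

Let $K$ have $s_+$ positive and $s_-$ negative stabilizations. Since $s\geq(k+1)n$, we can choose $k_++k_-=k$ with $k_\pm n\leq s_\pm$. Insert the remaining $s-kn\leq9n$ zigzags into one edge of $K_0$. This completes $\Gamma$, and $K$ is now a cycle in $\Gamma$ with $O(n)$ edges.

\textbf{The number of exchanges.} We apply Lemma~\ref{lem:graph}. For every cycle $V_i$ other than those of Step 3, let $\Phi_i$ be $V_i$ with one edge removed. The cost of these cycles is at most their total length, which we now estimate.

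In the first two trees of Step 1, the splitting points of depth $h$, for $0\leq h<2k$, give at most $M^{h+1}$ cycles of length $O(2k-h)$. These sum to $O(n)$. The other two trees also contribute $O(n)$. In Step 2 there are $2kn/M^2$ blocks, and each gives $O(M)$ cycles of bounded length, for a total of $O(kn/M)$. The final zigzags and $K$ contribute $O(n)$.

For the strands of Step 3 entering a given tree, we maintain a tree $\Psi\subset\Gamma$. It consists of the $n$ edges into the preceding sink, the edge from there to the root, and the given tree. At each node, however, we replace the stem and the branches by the entrance and the $M$ tubes of one block, initially the first. Then $\Psi$ has $O(n)$ edges.

The strands pass through each node block by block. When the first strand of a new block reaches a node, we switch $\Psi$ to the entrance and tubes of that block. This brings in $O(M)$ edges, and it happens at most once for each block. The path followed by the current strand then lies in $\Psi$. Let $\Phi_i$ be $\Psi$ together with all but one of the edges of that strand. Step 3 thus costs $O(n+kn/M)$ in total.
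\end{proof}

\begin{theorem}\label{thm:disk}
There are constants $c,C>0$ such that, for all sufficiently large $p$ and every Legendrian unknot $K$ with $\tb(K)=1-p$,
\[
c\,\frac{p}{\log p}\;\leq\;\cL(W(K))\;\leq\; C\,\frac{p\log\log p}{\log p}.
\]
\end{theorem}

\begin{proof}
The lower bound is Corollary~\ref{cor:lower}. For the upper bound, $K$ has $s=p-2$ stabilizations. Set
\[
k=\Big\lfloor\frac{\log s}{5\log\log s}\Big\rfloor,\qquad M=\Big\lfloor\Big(\frac{s}{k+1}\Big)^{1/(2k)}\Big\rfloor,\qquad n=M^{2k}.
\]
For large $s$ we have $k\geq2$ and $M\geq k^2$. Therefore
\[
(k+1)n\leq s<(k+1)(M+1)^{2k}\leq(k+1)e^{2/k}n\leq(k+9)n .
\]
Proposition~\ref{prop:upper} gives $\cL(W(K))=O(n)=O(s/k)$.
\end{proof}

\begin{remark}
The graph $\Gamma$ in this proof has $O(n)$ edges. So $W(K)$ has a Lefschetz fibration with only $O(p\log\log p/\log p)$ critical points, whereas the usual planar fibration has $p$.
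\end{remark}

The arrangement of strands and blocks by digits is modeled on the configurations of points and rectangles in Chazelle's lower bound for range reporting~\cite{Chz}. In that setting, $n$ points and $n$ rectangles with no two rectangles sharing two points have $O(n\log n/\log\log n)$ incidences, and this is sharp~\cite{CH}. This is only an analogy, but it suggests that the remaining gap should be closed from below.

\begin{conjecture}
The upper bound in Theorem~\ref{thm:disk} is sharp up to a constant factor.
\end{conjecture}

\end{document}
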